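# Identifying the Graph and the Number of Latent Variables in Noisy-OR Networks and Restricted Boltzmann Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noisy-OR networks and restricted Boltzmann machines explain binary data through binary latent variables, linked to the observations by a bipartite graph. Existing guarantees for recovering this graph rely on pure nodes or similar isolated pieces, or on having at least twice as many observed as latent variables. We treat arbitrary graphs with an unknown number of latent variables. We give a dimension formula for every such model and prove that one spare equation yields global identifiability. If the Jacobian keeps full column rank after any one row is deleted, then for almost all parameters no other network with at most as many parameters has the same distribution. Full column rank itself is necessary. We then derive graphical conditions. Every set of latent variables must cover at least as many interactions as it has parameters, and covering more than eight times as many suffices. The factor eight cannot be lowered to one. None of our conditions involves pure nodes, and the number of latent variables may be exponential in the number of observed ones.

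## 1 Introduction

Noisy-OR networks are used in medical diagnosis (Shwe et al., 1991) and, in the form of the reduced reparameterized unified model, in cognitive diagnosis (DiBello et al., 1995). Restricted Boltzmann machines (RBMs) are their undirected counterpart (Smolensky, 1986). In both families a binary matrix $Q$ records which of $K$ latent variables act on each of $J$ observed variables. The scientific reading of a fitted model depends on $Q$ and $K$, so one needs to know when the data determine them.

Most answers assume *pure nodes*, that is, observed variables with a single latent parent. Gu (2025) recovers $Q$ and $K$ from two pure nodes per latent variable. Lee and Gu (2025) require two triangular $K\times K$ submatrices of $Q$, and the generic result of Gu and Xu (2021) requires $J>2K$. For noisy-OR networks, Jernite et al. (2013) start from a latent variable with four children, no two of which have another common parent.

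Lin and Xu (2026) removed the pure-node assumption for Boolean factor models with known $K$, in which each observation is a noisy copy of a Boolean function of its parents. They list generic identifiability of models with main effects, and the case of unknown $K$, as open directions.

A separate literature concerns the complete graph. Cueto et al. (2010) conjectured the dimension of the fully connected RBM, and Montúfar and Morton (2017) proved their conjecture, which gives identifiability up to finitely many alternatives. Oneto and Vannieuwenhoven (2023) obtained uniqueness in a range where $K$ is at most linear in $J$. Gordon et al. (2023) proved local identifiability for conditionally i.i.d. observations. These works take the graph as given.

### 1.1 Our Contributions

We take up both open directions for noisy-OR networks and RBMs. The graph is arbitrary, and neither it nor $K$ is known.

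1. **A dimension formula for every graph.** The dimension of the model is determined by ranks attached to single latent variables (Theorem 1).

2. **An algebraic condition that is sharp up to one equation.** Full column rank of a Jacobian is necessary for generic identifiability. Full column rank after deleting any one row is sufficient to identify $K$, $Q$ and all parameters (Theorem 2).

3. **Graphical conditions.** For all graphs, counting parameters decides identifiability up to a factor of eight, and some factor larger than one is needed (Theorem 3). A finer count (Theorem 4) covers every graph in which each latent variable has at least four children, including two outside the children of any given other latent variable.

Several of the works above allow arbitrary dependence among the latent variables. We use the standard latent laws of the two families, so our results do not contain theirs.

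Section 2 sets up the problem, Section 3 states the results, and Section 4 describes what remains open. Proofs are in the Supplementary Material.

**Notation.** We write $[J]=\{1,\dots,J\}$. A vector $y$ gives monomials $y^v=\prod_j y_j^{v_j}$ and $y^S=\prod_{j\in S}y_j$. For $T\subseteq[J]$ and $v\in\{0,1\}^J$, let $\chi_T(v)=(-1)^{\sum_{j\in T}v_j}$.

## 2 Model Setup and Identifiability

### 2.1 Noisy-OR Networks and Restricted Boltzmann Machines

Let $R\in\{0,1\}^J$ be observed and $\alpha\in\{0,1\}^K$ latent. The children of $\alpha_k$ form the set $C_k=\{j:q_{jk}=1\}$, of size $r_k$. We assume $r_k\ge2$, since a latent variable with fewer children can be absorbed into the remaining parameters. The variable $\alpha_k$ carries $r_k+1$ parameters $x_k=(\beta_k,(\omega_{jk})_{j\in C_k})$, and $R_j$ carries one parameter $\gamma_j$. Put
$$z_{x_k}(v)=\beta_k\prod_{j\in C_k}\omega_{jk}^{v_j}.$$

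**Example 1 (Noisy-OR network).** The $\alpha_k$ are independent with odds $\beta_k>0$. Given $\alpha$, the $R_j$ are independent with
$$\mathbb P(R_j=0\mid\alpha)=\gamma_j\prod_{k:\,j\in C_k}\omega_{jk}^{\alpha_k},\qquad \gamma_j,\omega_{jk}\in(0,1).$$
Here we let $M(v)=\mathbb P(R_j=0\text{ whenever }v_j=1)$. Exchanging $0$ and $1$ in $R$ and $\alpha$ gives the reduced reparameterized unified model with independent attributes.

**Example 2 (RBM).** The joint law is proportional to $\gamma^R\prod_k z_{x_k}(R)^{\alpha_k}$, with all parameters positive. Here we let $M(v)=\mathbb P(R=v)$.

In both examples $M$ and the law of $R$ determine each other, and
$$M(v)=c\,\gamma^v\prod_{k=1}^K\bigl(1+z_{x_k}(v)\bigr)\tag{1}$$
for a normalizing constant $c$ (Halpern and Sontag, 2013; Cueto et al., 2010).

### 2.2 Identifiability Problem

Two networks are *equivalent* if they differ by a permutation of the latent variables and, for RBMs, by relabelings $\alpha_k\mapsto1-\alpha_k$. Such a relabeling replaces $x_k$ by its coordinatewise inverse $x_k^{-1}$ and adjusts $\gamma$. For $A\subseteq[K]$ let $d(A)=\sum_{k\in A}(r_k+1)$. Then $d(Q)=d([K])$ is the number of latent variables plus the number of edges.

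**Definition 1.** The matrix $Q$ is *generically identifiable* if the following holds for all parameters outside a Lebesgue-null set. Every network of the same family that gives the same law of $R$, and whose matrix $\bar Q$ satisfies $d(\bar Q)\le d(Q)$, is equivalent to the true one. The number of columns of $\bar Q$ is unrestricted.

Thus the true network is required to be the unique most parsimonious explanation of the data. The competitor's parameters need not be generic.

## 3 Interaction Representation and Identifiability Results

### 3.1 Interaction Representation

An *interaction* is a subset of $[J]$ with at least two elements. Let $\mathcal T$ be the set of all interactions. For $T\in\mathcal T$ define
$$h_T(x_k)=\prod_{v}\bigl(1+z_{x_k}(v)\bigr)^{\chi_T(v)},\qquad H_T(x)=\prod_kh_T(x_k)=\prod_vM(v)^{\chi_T(v)}.$$
The vector $H=(H_T)$ determines $\log M$ up to an affine function of $v$, and it does not involve $c$ or $\gamma$. Since $h_T(x_k)=1$ unless $T\subseteq C_k$, a set $A$ of latent variables affects only the interactions that it *covers*:
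$$\mathcal T(A)=\{T\in\mathcal T:T\subseteq C_k\text{ for some }k\in A\}.$$

Let $\Phi(x)$ be the $|\mathcal T|\times d(Q)$ Jacobian of $\log H$ with respect to $\log x$. It has one block for each latent variable. With $\sigma=z_{x_k}/(1+z_{x_k})$, row $T$ of block $k$ has the entries
$$\sum_v\chi_T(v)\sigma(v)\qquad\text{and}\qquad\sum_v\chi_T(v)v_j\sigma(v),\quad j\in C_k.$$

Let $\rho(Q)$ be the generic rank of $\Phi$, so that the model has dimension $J+\rho(Q)$. For $\Omega\subseteq\mathcal T$, let $\rho_C(\Omega)$ be the generic rank of the rows $\Omega$ in a block with child set $C$. When the rows in $\mathcal F\subseteq\mathcal T$ are deleted, block $k$ has nullity
$$f_k(\mathcal F)=r_k+1-\rho_{C_k}(\mathcal T\setminus\mathcal F).$$
Call $T$ *free* if the coordinate vector $e_T$ lies in the column space of $\Phi(x)$ for generic $x$. A free interaction can be varied while all others stay fixed.

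**Theorem 1.** For every $Q$,
$$\rho(Q)=d(Q)+\min_{\mathcal F\subseteq\mathcal T}\Bigl\{|\mathcal F|-\sum_kf_k(\mathcal F)\Bigr\},$$
and the family of free interactions attains the minimum.

The formula has the shape of the matroid union theorem (Nash-Williams, 1967). Its proof adapts to the multiplicative group an argument with Gauss maps that is known for abelian varieties (Weissauer, 2011; Javanpeykar et al., 2022).

### 3.2 Algebraic Condition and Its Verification

**Theorem 2.** The following are equivalent:

- (a) for every $T\in\mathcal T$, the matrix $\Phi$ with row $T$ deleted has generic rank $d(Q)$;
- (b) no interaction is free;
- (c) $|\mathcal F|>\sum_kf_k(\mathcal F)$ for every nonempty $\mathcal F\subseteq\mathcal T$.

If they hold, then $Q$ is generically identifiable in both families. Conversely, if $\rho(Q)<d(Q)$, then almost every parameter shares its law with a continuum of other parameters for the same $Q$.

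We call (a)–(c) the *algebraic condition*. Form (a) parallels redundant rigidity in distance geometry (Hendrickson, 1992).

**Remark 1.** The proof excludes all competitors with $\rho(\bar Q)\le d(Q)$, however many parameters they have. A competitor with $\rho(\bar Q)>d(Q)$ has a model of higher dimension, and only a null set of its parameters yields a law in the model of $Q$.

To verify the condition, evaluate the rows $\mathcal T([K])$ of $\Phi$ at a random rational point and compute the left null space. If the rank is $d(Q)$ and no coordinate vanishes on that whole space, then (a) is certified. A generic point gives the correct verdict in all cases. The matrix has at most $\sum_k2^{r_k}$ rows, so it has polynomial size when the $r_k$ are bounded.

### 3.3 Graphical Conditions

The next result compares parameters with interactions and involves only the graph.

**Theorem 3.**

- (i) If $Q$ is generically identifiable, then $|\mathcal T(A)|\ge d(A)$ for all $A\subseteq[K]$.
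- (ii) If $|\mathcal T(A)|>8\,d(A)$ for all nonempty $A\subseteq[K]$, then $Q$ satisfies the algebraic condition and is generically identifiable.
- (iii) There is a $15\times61$ matrix $Q$ with $|\mathcal T(A)|>d(A)$ for all nonempty $A$ and $\rho(Q)<d(Q)$.

Part (iii) shows that a strict parameter count does not even give local identifiability. For many graphs, however, a slightly different count avoids the factor eight. Let
$$\mathcal B_k=\{C_k\}\cup\{C_k\setminus\{j\}:j\in C_k\},$$
a family of $r_k+1$ sets. Call $\mathcal S\subseteq\mathcal T$ a *complex* if it contains every interaction that is a subset of one of its members.

**Theorem 4.** Suppose that all $r_k\ge4$ and that every nonempty complex $\mathcal S$ satisfies
$$|\mathcal S|>\sum_k|\mathcal S\cap\mathcal B_k|.\tag{2}$$
Then $Q$ satisfies the algebraic condition and is generically identifiable.

The necessary condition in Theorem 3(i) is the weak form of (2), with the sum restricted to those $k$ for which $C_k\in\mathcal S$. By Hall's theorem, (2) can be checked by bipartite matching.

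**Corollary 1.** If $r_k\ge4$ for all $k$ and $|C_k\setminus C_l|\ge2$ for all $k\ne l$, then $Q$ is generically identifiable.

The number two cannot be lowered to one. If the $C_k$ are all the four-element subsets of $[J]$ and $J\ge6$, then the count in Theorem 3(i) fails.

**Example 3.** Let $Q$ be a $50\times10$ matrix with independent Bernoulli$(1/2)$ entries, one of the designs simulated by Lin and Xu (2026). Each ordered pair of columns violates $|C_k\setminus C_l|\ge2$ with probability $(3/4)^{49}(53/4)$. By a union bound, Corollary 1 applies with probability above $0.999$.

**Example 4.** Let $J\ge8$, and take as child sets the $\lfloor J/2\rfloor$-subsets of $[J]$ whose elements have a prescribed sum modulo $J$ (Graham and Sloane, 1980). No two of them differ by a single exchange. For a suitable residue this gives a generically identifiable network with $K\ge\binom{J}{\lfloor J/2\rfloor}/J$ latent variables.

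## 4 Discussion

For noisy-OR networks and RBMs, generic identifiability of the graph and of $K$ is governed by a comparison of parameters with interactions. Pure nodes play no role in it.

Three questions remain. First, Theorem 2 leaves open the borderline case in which $\rho(Q)=d(Q)$ but some interaction is free. A generic law then has finitely many parameter values for the given $Q$, and it may have only one, as for a single latent variable with three children (Allman et al., 2009). Second, we have not optimized the constant eight. The obstruction in Theorem 3(iii) comes from latent variables with four children, and we do not know whether the constant can be one when all $r_k\ge5$. Third, our arguments use the product form (1), so arbitrarily dependent latent variables need other methods.

---

# Supplementary Material

Section S1 bounds the ranks $\rho_C$. Sections S2 and S3 prove Theorems 1 and 2. Section S4 proves the graphical results.

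We allow complex parameters throughout, which does not change generic ranks. For a child set $C$ of size $r$, let $X_C$ be the irreducible variety of all $x\in(\mathbb C^*)^{r+1}$ such that $1+z_x(v)\ne0$ for every $v$. Note that $h(x^{-1})=h(x)$. When treating a single block we sum over $v\in\{0,1\}^C$, which rescales $\log h$ by a constant.

## S1 Ranks for a Single Latent Variable

For a family $\Omega$ of sets, let $\operatorname{aff}(\Omega)$ be the dimension of the space of functions on $\Omega$ that are affine in the indicator vector of a set.

**Lemma S1.** Let $P_1,\dots,P_q$ be linearly independent polynomials in $(y_j)_{j\in L}$, of degree at most one in each variable. Let $\varphi_1,\dots,\varphi_q$ be holomorphic at $0$, with $\varphi_n-1$ vanishing there to strictly increasing positive orders. Then $\det\bigl[P_i\bigl((\varphi_n(\omega_j))_{j\in L}\bigr)\bigr]_{i,n}$ is not identically zero.

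*Proof.* We use induction on $|L|$; the case $L=\varnothing$ is trivial. Fix $j\in L$. After a change of basis, $P_1,\dots,P_p$ are divisible by $y_j-1$, and the remaining polynomials have independent restrictions to $y_j=1$.

Expand the determinant along the first $p$ rows. The term that uses the first $p$ columns has strictly lower order in $\omega_j$ than any other can have. Up to a nonzero constant, its leading coefficient is the product of the determinant for the quotients $P_i/(y_j-1)$ and the determinant for the restrictions. Both are nonzero by induction. ∎

**Lemma S2.** Let $\Omega$ be a family of interactions contained in $C$, where $|C|=r$.

- (i) $\rho_C(\Omega)\ge\operatorname{aff}(\Omega)$.
- (ii) If all members of $\Omega$ contain a common element and $|\Omega|>\operatorname{aff}(\Omega)$, then $\rho_C(\Omega)\ge\operatorname{aff}(\Omega)+1$.
- (iii) Let $C=D\sqcup L$ with $m=|D|\ge2$. Suppose that every member contains $D$ and at least two elements of $L$, and that $|\Omega|\ge r$. Then $\rho_C(\Omega)\ge\operatorname{aff}(\Omega)+m-1$.
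- (iv) In (iii), suppose also that some $i\in L$ lies in at least $r-1$ members, and that $\Omega$ contains two distinct pairs $\{T,T\cup\{i\}\}$ with $i\notin T$. Then $\rho_C(\Omega)\ge\operatorname{aff}(\Omega)+m$.

*Proof.* For a set $L$ and $S\subseteq L$, put
$$Z_n(S)=\prod_{j\in S}(1-\omega_j^n)\prod_{j\in L\setminus S}(1+\omega_j^n),\qquad F(t)_S=\sum_{v\in\{0,1\}^L}\chi_S(v)\log(1+t\omega^v).$$
For small $t$ we have $F(t)=\sum_{n\ge1}(-1)^{n+1}t^nZ_n/n$.

Let $\theta(\omega)=(1-\omega)/(1+\omega)$. Fix $m\ge1$ and a generic $\omega$, and divide coordinate $S$ by $Z_m(S)$. Then $Z_m$ and its $\omega$-derivatives span the affine functions of $S$. The vector $Z_n$ becomes proportional to $(y_n^S)_S$, where
$$y_{n,j}=\theta(\omega_j^n)/\theta(\omega_j^m).$$
We repeatedly use that the rank of a limit of rescaled column combinations is at most the generic rank.

(i) Take $L=C$, so that $\log h=F(\beta)$. As $\beta\to0$, the columns divided by $\beta$ tend to $Z_1$ and its derivatives. (Montúfar and Morton use this limit for the complete graph.)

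(ii) Let $j$ be the common element, $L=C\setminus\{j\}$ and $\epsilon=\omega_j$. Then $\log h=F(\beta)-F(\beta\epsilon)$, and
$$\bigl(\beta\partial_\beta+(1-\epsilon)\partial_\epsilon\bigr)\log h=-(1-\epsilon)\beta^2Z_2+O(\beta^3).$$
As $\beta\to0$ we therefore obtain $Z_1$, its derivatives, and $Z_2$. The point $y_2$, formed relative to $Z_1$, ranges over an open set. Distinct monomials are linearly independent, so $(y_2^S)_S$ is generically not affine on $\Omega$.

(iii) Identify $D\cup S$ with $S$, and number the elements of $D$ as $1,\dots,m$. Use the coordinates $s=1/\beta$ and $t_j=\beta\omega_j$ for $j\in D$. Since $|S|\ge2$, the function $\chi_S$ annihilates affine functions of $v$. Hence $F(1/s)=sZ_{-1}+O(s^2)$, and
$$\log h=\sum_{u\in\{0,1\}^D}(-1)^{|u|}F\bigl(s^{|u|-1}t^u\bigr)=-\sum_{j}F(t_j)+s\Bigl(Z_{-1}+Z_1\sum_{j<j'}t_jt_{j'}\Bigr)+O(s^2).$$
Evaluate the Jacobian at $s=0$ and $t_j=\tau\zeta^j$, where $\zeta=e^{2\pi\sqrt{-1}/m}$, and let $\tau\to0$. The columns behave as follows.

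- For $1\le n\le m$, the combination $\sum_j\zeta^{-nj}t_jF'(t_j)$ equals $\pm m\tau^nZ_n+O(\tau^{n+m})$.
- Since $\sum_jF(t_j)=\pm\tau^mZ_m+O(\tau^{2m})$, the columns for $L$ yield the derivatives of $Z_m$.
- The column for $s$ yields $Z_{-1}$.

Let $\mathcal P$ be the space of polynomials $\sum_{S\in\Omega}p_Sy^S$ whose coefficient vector is orthogonal to the affine functions on $\Omega$. Equivalently, these polynomials vanish to order two at $(1,\dots,1)$. We have shown that $\rho_C(\Omega)-\operatorname{aff}(\Omega)$ is at least the rank of evaluation of $\mathcal P$ at the points $y_1,\dots,y_{m-1},y_{-1}$.

Now $\dim\mathcal P\ge r-|L|-1=m-1$. For $1\le n<m$, the function $y_{n,j}-1$ vanishes to order $n$ at $\omega_j=0$. Lemma S1 gives (iii).

(iv) The members containing $i$ have affine rank at most $|L|$. They therefore support $m-1$ independent elements of $\mathcal P$, each of the form $y_i$ times a polynomial free of $y_i$. The two pairs give a further element $P^*=(y_i-1)(y^S-y^{S'})$ of $\mathcal P$, with $S\ne S'$ and $i\notin S\cup S'$.

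Set $\omega_i=0$. Then $y_{n,i}=1$ for $1\le n<m$, and $y_{-1,i}=-1$. So $P^*$ vanishes at $y_1,\dots,y_{m-1}$. It is generically nonzero at $y_{-1}$, because $y_{-1,j}=-\theta(\omega_j)/\theta(\omega_j^m)$ is nonconstant for $m\ge2$. The $m\times m$ evaluation matrix is thus block triangular, and it is nonsingular by Lemma S1. ∎

By (i), a full block has rank $r+1$ when $r\ge3$, and rank $1$ when $r=2$.

## S2 Proof of Theorem 1

Write $d=d(Q)$, $\rho=\rho(Q)$ and $W=\prod_kX_{C_k}$. Deleting the rows in $\mathcal F$ lowers the rank by at most $|\mathcal F|$. Hence, for every $\mathcal F$,
$$\rho\le|\mathcal F|+\sum_k\rho_{C_k}(\mathcal T\setminus\mathcal F).\tag{S1}$$
It remains to prove equality when $\mathcal F$ is the family of free interactions. Fix this $\mathcal F$ and put $\Omega=\mathcal T\setminus\mathcal F$.

Let $W^\circ$ be the open set on which $\Phi$ has rank $\rho$. Let $E$ be the intersection of the column spaces of $\Phi(x)$ over $x\in W^\circ$.

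Fix $j$, and replace $(\beta_k,\omega_{jk})$ by $(\beta_k\omega_{jk},\omega_{jk}^{-1})$ for every $k$ with $j\in C_k$. This amounts to the substitution $v_j\mapsto1-v_j$, so it inverts exactly the coordinates $H_T$ with $j\in T$. Therefore $E$ is invariant under the $J$ corresponding diagonal sign matrices. The vectors $e_T$ have distinct joint eigenvalues for these matrices, so $E=\operatorname{span}\{e_T:T\in\mathcal F\}$.

Consider
$$N=\{(x,\lambda)\in W^\circ\times\mathbb C^{\mathcal T}:\lambda^\top\Phi(x)=0\}.$$
This is a vector bundle over $W^\circ$, so it is irreducible of dimension $d+|\mathcal T|-\rho$. On $N$ we have $\lambda\in\mathbb C^\Omega$. Let $e\le|\Omega|$ be the dimension of the image of $N$ in $\mathbb C^\Omega$.

No nonzero $n\in\mathbb Z^\Omega$ lies in $E$, so $\lambda\cdot n$ does not vanish identically on $N$. There are only countably many such $n$. We can therefore choose $(x,\lambda)\in N$ with two properties: the $\lambda_T$, $T\in\Omega$, are linearly independent over $\mathbb Q$; and the rows $\Omega$ of each block have their generic rank at $x_k$. Let $V$ be an irreducible component through $x$ of the fiber of $N$ over $\lambda$. Then
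$$\dim V\ge d+|\mathcal T|-\rho-e.$$

For each $k$, the form $\sum_{T\in\Omega}\lambda_T\,d\log h_T(x_k)$ vanishes on $V$. Restrict it to any irreducible curve in $V$ and pass to the smooth projective model of that curve. The residue at a point is $\sum_T\lambda_T\operatorname{ord}h_T(x_k)$, and it must be zero. By rational independence, all these orders are zero. So each $h_T(x_k)$ with $T\in\Omega$ is constant on every such curve, and hence on $V$.

Thus $V$ lies in a product of fibers of the maps $(h_T)_{T\in\Omega}$, which gives
$$\dim V\le d-\sum_k\rho_{C_k}(\Omega).$$
Comparing the two bounds, $\rho\ge|\mathcal T|-e+\sum_k\rho_{C_k}(\Omega)$. Since $|\mathcal T|-e\ge|\mathcal F|$, equality holds in (S1). ∎

The proof also shows that $e=|\Omega|$. In particular:

$$\text{if no interaction is free, then the projection }N\to\mathbb C^{\mathcal T}\text{ is dominant.}\tag{S2}$$

## S3 Proof of Theorem 2

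By (S2), two networks with the same law will consist of critical points of one generic function $\sum_T\lambda_T\log h_T$. We first show that such critical points satisfy no multiplicative relation.

Let $\lambda=(\lambda_T)_{T\in\mathcal T}$ be indeterminates, and let $\bar{\mathbb K}$ be an algebraic closure of $\mathbb K=\mathbb C(\lambda)$. For a child set $C$ put $\lambda(v)=\sum_{T\subseteq C}\lambda_T\chi_T(v)$, summing over interactions. The linear form $\sum_v\lambda(v)U(v)$ in $\lambda$ is zero exactly when $U$ is affine on $\{0,1\}^C$. Call $x\in X_C$ *critical* if
$$\sum_v\lambda(v)\sigma(v)\ell(v)=0\quad\text{for all affine }\ell,\qquad\text{where }\sigma=\frac{z_x}{1+z_x}.\tag{S3}$$
For $|C|\ge4$, let $\Gamma_C$ be the set of critical points over $\bar{\mathbb K}$ at which the block has rank $|C|+1$, taken modulo $x\mapsto x^{-1}$. Let $\mathbb K_C$ be the algebraic closure in $\bar{\mathbb K}$ of $\mathbb C(\lambda_T:T\subseteq C)$.

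### S3.1 Conjugacy of critical points

**Lemma S3.** Let $|D|\ge4$. The set $\Gamma_D$ is finite, and its points are defined over $\mathbb K_D$. If $D\not\subseteq C$, then $\operatorname{Gal}(\bar{\mathbb K}/\mathbb K\mathbb K_C)$ acts transitively on $\Gamma_D$. In particular, so does $\operatorname{Gal}(\bar{\mathbb K}/\mathbb K)$.

*Proof.* Over the full-rank locus of $X_D$, the solutions $(x,(\lambda_T)_{T\subseteq D})$ of (S3) form a vector bundle. Its dimension equals the number of these $\lambda_T$. A solution whose $\lambda_T$ are algebraically independent is therefore a generic point of the bundle. Hence there are finitely many such $x$, and each is algebraic over these $\lambda_T$ and generic in $X_D$.

Now take $j\in D\setminus C$. The interactions $T\subseteq D$ that contain $j$ have affine rank $|D|$, and there are $2^{|D|-1}-1>|D|$ of them. By Lemma S2(ii), the rows $T\not\subseteq C$ of the block have generic rank $|D|+1$.

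Regard (S3) as a system over the algebraically closed field $\mathbb K_C$, in the unknowns $x$ and $(\lambda_T)_{T\not\subseteq C}$. Over the open set where those rows have full rank, its solutions form an affine bundle. This bundle is irreducible, and its dimension equals the number of unknown $\lambda_T$. Every point of $\Gamma_D$ gives a generic point of it, so any two are conjugate over $\mathbb K\mathbb K_C$. ∎

### S3.2 Multiplicative independence

**Lemma S4.** Let $|C|=r\ge4$. If $\prod_{x\in\Gamma_C}h(x)^{n(x)}=(1,\dots,1)$ with integers $n(x)$, then $n=0$.

*Proof.* We construct a valuation that is nonzero on $h(x)$ for exactly one $x\in\Gamma_C$.

Take $C=[r]$ and write $v=(u,\varepsilon)$ with $u\in\{0,1\}^{r-1}$. Let $\iota$ be the indicator function of $\{u=0\}$, and let $O=\{u\ne0\}$. Put
$$\lambda_{0\varepsilon}=\lambda(0,\varepsilon),\qquad \lambda_{k\varepsilon}=\lambda(e_k,\varepsilon)\quad(1\le k<r),\qquad \mu=\lambda_{00}+\lambda_{01}.$$
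The points with $|u|\ge2$ span the cube affinely, because $r-1\ge3$. Hence the $2r$ forms $\lambda_{k\varepsilon}$ are linearly independent.

Complete $\mu$ to linear coordinates $(\mu,\lambda')$ on $\mathbb C^{\mathcal T}$. Let $\mathbb F$ be the field of Puiseux series in $\mu$ over the algebraic closure of $\mathbb C(\lambda')$. It is algebraically closed and contains $\mathbb K$. Write $\nu$ for its valuation and $^\circ$ for residues. For a complex function $U$ on the cube,
$$\sum_v\lambda^\circ(v)U(v)=0\iff U=c\,\iota+a\ \text{ with }c\in\mathbb C\text{ and }a\text{ affine}.\tag{S4}$$
In particular, every $\lambda^\circ(v)$ is nonzero.

Let $x$ be a critical point over $\mathbb F$ with $\nu(h_T(x))\ne0$ for some $T$. Put $z=z_x$, $m=\nu(z)$ and $U=\nu(1+z)$. The function $m$ is affine, with slopes $m_j=\nu(\omega_j)$. The function $U$ is not affine.

*Step 1: $U=c\,\iota+a$ with $c\neq0$.* Let $\partial=\mu\,d/d\mu$. The function $\partial z/z$ is affine in $v$, so (S3) gives $\sum_v\lambda(v)\,\partial(1+z)/(1+z)=0$. The constant term of this identity is $\sum_v\lambda^\circ(v)U(v)=0$. Now apply (S4).

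*Step 2: $U\le0$.* Suppose that $U^*=\max U>0$. Let $S$ be the set where the maximum is attained, and let $y(v)$ be the leading coefficient of $1+z(v)$ for $v\in S$. The terms of lowest valuation in (S3) give
$$\sum_{v\in S}\lambda^\circ(v)\ell(v)/y(v)=0\quad\text{for all affine }\ell.$$
So $S$ is affinely dependent, and therefore it meets $O$.

Every integer relation $\sum_{v\in S}n_v(1,v)=0$ gives $\prod_{v\in S}(-z(v))^{n_v}=1$, and hence $\sum_{v\in S} n_vy(v)=0$. Thus $y$ is the restriction of an affine function. Taking $\ell=y$ and using (S4), we find that the indicator of $S$ agrees on $O$ with an affine function.

This affine function takes only the values $0$ and $1$ on $O$. Any two coordinate directions span a square contained in $O$, so the function has at most one nonzero slope. Hence $S\cap O=G\cap O$, where $G$ is a facet or the whole cube.

For each direction $j$ along $G$, the set $G\cap O$ contains an edge in that direction. At both ends of the edge $\nu(1+z)=U^*$, so $\nu(\omega_j-1)\ge U^*$. Multiplying $z(v)$ by such an $\omega_j$ changes $1+z(v)$ by a term of valuation at least $m(v)+U^*$. This leaves $U$ unchanged: either $U(v)<m(v)+U^*$, or $U(v)=U^*$ is already maximal. So $U$ is constant on $G$ and on the opposite facet, if there is one. Then $U$ is affine, a contradiction.

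*Step 3: the shape of $m$.* By Step 2, $U=\min(0,m)$. The mixed second difference of $\min(0,m)$ on a square with directions $i,j$ is nonzero exactly when $m_im_j\ne0$ and $m$ takes both strict signs on the square. In that case its sign is opposite to that of $m_im_j$.

By Step 1, this difference equals $c$ on the squares through $u=0$ with directions $i,j<r$, and it is zero on all other squares. So all products $m_im_j$ with distinct $i,j<r$ have the sign of $-c$. There are at least three such indices, so $c<0$ and these $m_i$ share a sign. Replacing $x$ by $x^{-1}$ if necessary, we may assume they are positive. Then
$$m(0,\varepsilon)<0<m(e_i+e_j,\varepsilon).$$
The square based at $(e_k,\varepsilon)$, with two other directions $i,j<r$, has zero difference and a positive top value. Hence $m(e_k,\varepsilon)\ge0$. So $U=0$ on $O$, which forces $a=0$. Consequently $m(0,0)=m(0,1)=c$ and $m_r=0$.

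*Step 4: the residue of $x$ is determined.* Use the coordinates $t=1/\beta$, $z_k=\beta\omega_k$ for $k<r$, and $w=\omega_r$. Then
$$z(u,\varepsilon)=t^{|u|-1}w^\varepsilon\prod_kz_k^{u_k}.$$
By Step 3, $\nu(t)>0$ and $\nu(z_k)\ge0$, while $w$, $1+z_k$ and $1+z_kw$ are units. Take $\ell=u_k$ (dividing by $z_k$), $\ell=\varepsilon$ and $\ell=|u|-1$ in (S3). This gives the equivalent system
$$\frac{\lambda_{k0}}{1+z_k}+\frac{\lambda_{k1}w}{1+z_kw}+O(t)=0\qquad(1\le k<r),\tag{S5}$$
$$\lambda_{01}+\sum_{k\ge1}\frac{\lambda_{k1}z_kw}{1+z_kw}+O(t)=0,\tag{S6}$$
$$-\mu+tg+O(t^2)=0,\qquad g=\lambda_{00}+\frac{\lambda_{01}}w+\sum_{|u|=2}\sum_\varepsilon\lambda(u,\varepsilon)\,w^\varepsilon\prod_kz_k^{u_k}.\tag{S7}$$
At $t=\mu=0$, multiplying (S5) by a unit gives
$$z_kw(\lambda_{k0}+\lambda_{k1})=-(\lambda_{k0}+\lambda_{k1}w).$$
It follows that $1+z_kw=\lambda_{k1}(1-w)/(\lambda_{k0}+\lambda_{k1})$, so $w^\circ\ne1$. Substituting into (S6) and multiplying by $1-w$ gives
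$$A_0+A_1w=0,\qquad\text{where }A_\varepsilon=\sum_{k=0}^{r-1}\lambda_{k\varepsilon}.$$
These equations determine $w^\circ$ and then each $z_k^\circ$.

The only relation among the $\lambda^\circ_{k\varepsilon}$ is $\lambda^\circ_{00}+\lambda^\circ_{01}=0$. Therefore the solution has $w^\circ\ne0,1$ and $z_k^\circ\ne0,-1,-1/w^\circ$, and the $z_k^\circ$ are distinct. The reduced equations are triangular, so the Jacobian of (S5)–(S6) in $(z_k,w)$ is nonsingular at this solution.

*Step 5: existence and uniqueness.* Consider the function equal to $(-1)^\varepsilon$ at $(e_1+e_2,\varepsilon)$, to $-(-1)^\varepsilon$ at $(e_1+e_3,\varepsilon)$, and to zero elsewhere. It is orthogonal to the affine functions, so it is an admissible change of $\lambda$. Adding it leaves all $\lambda_{k\varepsilon}$ fixed and changes $g^\circ$ by
$$z_1^\circ(z_2^\circ-z_3^\circ)(1-w^\circ)\ne0.$$
Hence $g^\circ$ is a nonzero rational function of $\lambda'$.

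The Jacobian of (S5)–(S7) in $(z_k,w,t)$ is therefore block triangular and nonsingular at the residue point. By Hensel's lemma there is exactly one solution $x^*$ with this residue. It has $t=\mu/g^\circ+O(\mu^2)$, so that $U=-\iota$ and $\nu(h_{\{1,2\}}(x^*))\ne0$.

The residues of $\sigma u_k$, $\sigma\varepsilon$ and $\sigma\cdot(|u|-1)$ at $x^*$ are linearly independent and supported on $\{|u|\le1\}$. They are thus independent modulo affine functions, and the block has full rank at $x^*$. By the dimension count in Lemma S3, $x^*$ is algebraic over $\mathbb K$.

Finally, take any $x\in\Gamma_C$. By Lemma S3, some $\mathbb K$-embedding $\bar{\mathbb K}\to\mathbb F$ sends $x$ to the class of $x^*$. By Steps 1–5, every other point of $\Gamma_C$ then has $\nu(h)=0$. Applying $\nu$ to the relation gives $n(x)=0$. ∎

### S3.3 Completion of the proof

*Equivalence of (a)–(c).* Assume (a), and take $T\in\mathcal F$. The argument for (S1), applied with row $T$ deleted, gives $d(Q)\le|\mathcal F|-1+\sum_k\rho_{C_k}(\mathcal T\setminus\mathcal F)$. This is (c).

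Assume (c). If the family of free interactions were nonempty, Theorem 1 would give $\rho(Q)>d(Q)$, which is impossible. So (b) holds.

Assume (b). A block with two or three children has rank equal to the number of interactions it covers, which would make them free. So all $r_k\ge4$, and Theorem 1 gives $\rho(Q)=d(Q)$. Since $e_T$ is not in the column space, deleting row $T$ preserves the rank. This is (a).

*Necessity of full rank.* If $\rho(Q)<d(Q)$, the constant rank theorem gives a curve through almost every real $x$ along which $H$ is constant. Along this curve $\sum_k\log(1+z_{x_k})$ changes by an affine function of $v$. A small change of $\gamma$ compensates for it, so the law is unchanged.

*Sufficiency.* Assume the algebraic condition, and fix $\bar Q$ with $\rho(\bar Q)\le d=d(Q)$. Consider the set of $x\in W$ such that $H(x)=\bar H(\bar x)$ for some inequivalent $(\bar Q,\bar x)$. This set is constructible, and it suffices to show that it is not dense. Indeed, it then meets the real parameter space in a null set; there are countably many $\bar Q$; and $x$ and $M$ together determine $\gamma$.

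Suppose that it is dense. Then, over some extension field of $\mathbb C$, there are a generic point $x$ of $W$ and an inequivalent $\bar x$ with $H(x)=\bar H(\bar x)$. The closure $Y$ of the image of $H$ is irreducible of dimension $d$, and it lies in the closure of the image of $\bar H$. Since $\rho(\bar Q)\le d$, the two closures are equal.

The generic column space of each Jacobian is the logarithmic tangent space of $Y$. So $\bar Q$ has no free interaction either, and $d(\bar Q)=\rho(\bar Q)=d$. As $\bar H(\bar x)$ has transcendence degree $d$, the point $\bar x$ is generic and is algebraic over $\mathbb C(x)$. Moreover, $\Phi(x)$ and $\bar\Phi(\bar x)$ have the same column space.

Choose $\lambda$ generic in the common left null space. Then $(x,\lambda)$ is a generic point of $N$. By (S2) the $\lambda_T$ are algebraically independent. Since $\dim N=|\mathcal T|$, both $x$ and $\bar x$ are algebraic over $\mathbb K$. Thus $x_k\in\Gamma_{C_k}$ and $\bar x_l\in\Gamma_{\bar C_l}$.

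For $y\in\Gamma_C$, let $n(y)$ be the number of $x_k$ equal to $y$ minus the number of $\bar x_l$ equal to $y$. By genericity $n(y)\in\{0,\pm1\}$. By inequivalence $n\ne0$. We also have
$$\prod_C\prod_{y\in\Gamma_C}h(y)^{n(y)}=(1,\dots,1).\tag{S8}$$

We claim that $n$ is constant on each $\Gamma_C$. If not, take an inclusion-minimal $C$ on which it is not constant. Let $\mathcal G$ be the finite permutation group that $\operatorname{Gal}(\bar{\mathbb K}/\mathbb K\mathbb K_C)$ induces on the points in (S8). Multiply together the $\mathcal G$-conjugates of (S8).

For $D\ne C$, the factor belonging to $D$ becomes a power of $\prod_{y\in\Gamma_D}h(y)$, which has coordinates in $\mathbb K$. For $D\subsetneq C$ this follows from minimality, and for $D\not\subseteq C$ from Lemma S3. The group $\mathcal G$ fixes $\Gamma_C$ pointwise, so
$$\prod_{y\in\Gamma_C}h(y)^{|\mathcal G|\,n(y)}$$
also has coordinates in $\mathbb K$. Divide this product by any of its conjugates over $\mathbb K$ and apply Lemma S4. It follows that $n$ is Galois invariant on $\Gamma_C$. By transitivity it is constant there, which proves the claim.

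Now take an inclusion-maximal $C$ with $n\ne0$ on $\Gamma_C$. By symmetry, assume that $n=1$ there. Then $\Gamma_C=\{x_k:C_k=C\}$. Only child sets containing $C$ contribute to coordinate $T=C$ of (S8), so that coordinate reads
$$\prod_{k:\,C_k=C}h_C(x_k)=1.$$
This is impossible. The $x_k$ are algebraically independent generic points, and $h_C$ is nonconstant by Lemma S2(i). ∎

## S4 Proofs of the Graphical Results

We use the standard shifting operation (Frankl, 1983). The *$j$-shift* of a family $\Omega$ replaces each member $T\not\ni j$ by $T\cup\{j\}$, unless that set is already in $\Omega$. Shifts preserve $|\Omega|$, and repeated shifts end in a family $\Omega^*$ that is closed under supersets. Write $\Omega_C$ for the members of $\Omega$ contained in $C$.

**Lemma S5.** For every set $C$, we have $\operatorname{aff}(\Omega_C)\ge\operatorname{aff}(\Omega^*_C)$. The right side equals the number of sets among $C$ and $C\setminus\{j\}$, $j\in C$, that belong to $\Omega^*$.

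*Proof.* Consider one $j$-shift. If $j\notin C$, then $\Omega_C$ can only lose members. Let $j\in C$. If $\Omega_C$ contains a pair $\{T,T\cup\{j\}\}$ with $j\notin T$, its affine hull contains the direction $e_j$, and the shift stays inside that hull. Otherwise the shift acts on $\Omega_C$ as an affine projection. In no case does the affine rank increase.

If $\Omega_C^*$ is nonempty, it contains $C$. All its members contain every $j\in C$ with $C\setminus\{j\}\notin\Omega^*$. This gives the formula. ∎

### S4.1 Proofs of Theorem 4 and Corollary 1

Given a nonempty $\mathcal F\subseteq\mathcal T$, shift $\Omega=\mathcal T\setminus\mathcal F$ and put $\mathcal S=\mathcal T\setminus\Omega^*$. Then $\mathcal S$ is a complex with $|\mathcal S|=|\mathcal F|$. Lemmas S2(i) and S5 give $f_k(\mathcal F)\le|\mathcal S\cap\mathcal B_k|$. So (2) implies condition (c) of Theorem 2, which proves Theorem 4.

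Under the hypotheses of Corollary 1, the families $\mathcal B_k$ are disjoint and contain no two-element set. Every nonempty complex contains a two-element set, so (2) holds. ∎

### S4.2 Proof of Theorem 3

The main step bounds the nullity of a block by a weight placed on the deleted rows. For a weight function $\xi$ on sets, write $\xi(\mathcal F)=\sum_{T\in\mathcal F}\xi(T)$.

**Lemma S6.** Let $|C|=r\ge2$. Let $\xi:2^C\to[0,1]$ be nondecreasing under inclusion, zero on sets of size at most one, and of total weight $8(r+1)$. Then, for every family $\mathcal F$ of interactions contained in $C$,
$$f:=r+1-\rho_C(\mathcal T\setminus\mathcal F)\le\xi(\mathcal F).$$

*Proof.* We may assume that $\xi(\mathcal F)<r+1$. Choose $D\subseteq C$ to maximize $\xi(\{T\supseteq D\})+4|D|$. Put $L=C\setminus D$ and $m=|D|$, and identify $T\supseteq D$ with $S=T\setminus D$. Comparing $D$ with $\varnothing$ and with $D\cup D'$ gives
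$$\xi(2^L)\ge4r+8,\qquad\xi(\{S:S\not\supseteq D'\})\ge4|D'|\quad\text{for }\varnothing\ne D'\subseteq L.$$
Since $\xi\le1$, the first bound forces $|L|\ge4$.

Let $\xi'$ be the weight on $2^L$ obtained from $\xi$ by setting it to zero for $|S|\le1$. It is again nondecreasing. Each of the families above keeps at least half of its weight, because its members of size at most one can be mapped injectively to larger members that contain them. To see this, fix $i\in D'$, or any $i\in L$ in the case of $2^L$, and use the following map.

- Send $\varnothing$ to $L\setminus\{i\}$.
- For $j\ne i$, send $\{j\}$ to the pair formed by $j$ and its successor in a cyclic order of $L\setminus\{i\}$.
- If $\{i\}$ is a member, send it to a two-element member containing $i$.

Hence
$$\xi'(2^L)\ge2r+4,\qquad\xi'(\{S:S\not\supseteq D'\})\ge2|D'|.\tag{S9}$$

Let $\Omega=\{S\subseteq L:|S|\ge2,\ D\cup S\notin\mathcal F\}$ and $c=|L|+1-\operatorname{aff}(\Omega)$. By (S9), $|\Omega|>r+1$.

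Shift $\Omega$ inside $2^L$. This does not decrease its $\xi'$-weight. By Lemma S5, the members of $\Omega^*$ all contain a common set $D'$ with $|D'|\ge c$. Therefore
$$\xi(\mathcal F)\ge\xi'(2^L\setminus\Omega)\ge\xi'(2^L\setminus\Omega^*)\ge2c.$$

Lemma S2(i)–(iii) gives $f\le c$ if $m\le1$, and $f\le c+1$ if $m\ge2$. This proves the claim unless $m\ge2$, $c=0$ and $\xi(\mathcal F)<1$.

In that remaining case, fix $i\in L$. By monotonicity and (S9), the sets containing $i$ have $\xi'$-weight at least $r+2$. So at least $r-1$ of them lie in $\Omega$.

Give each pair $\{S,S\cup\{i\}\}$ with $i\notin S$ and $|S|\ge2$ the weight $\xi'(S)$. By (S9), these weights sum to at least $2$. The pairs not contained in $\Omega$ have total weight at most $\xi(\mathcal F)<1$. The remaining weight exceeds $1$, so $\Omega$ contains at least two pairs. Lemma S2(iv) now gives $f=0$. ∎

*Proof of Theorem 3(i).* The blocks in $A$ have $d(A)$ columns, all supported on the rows $\mathcal T(A)$. If $|\mathcal T(A)|<d(A)$, then $\rho(Q)<d(Q)$, and Theorem 2 applies. ∎

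*Proof of Theorem 3(ii).* Choose $\eta<1$ such that $\eta|\mathcal T(A)|\ge8d(A)$ for all $A$. By the max-flow min-cut theorem, there are weights $\xi_k\ge0$ on $\mathcal T(\{k\})$, each of total $8(r_k+1)$, whose load $\sum_k\xi_k(T)$ is at most $\eta$ for every $T$.

Among such weights, choose those that minimize $\sum_{k,T}\xi_k(T)^2$. The Karush–Kuhn–Tucker conditions give
$$\xi_k(T)=\max(a_k-b_T,0),$$
where $b_T\ge0$, and $b_T=0$ unless $T$ has load $\eta$.

Suppose that $T\subset T'$ are covered interactions with $b_T<b_{T'}$. Then $T'$ has load $\eta$. Every latent variable that covers $T'$ also covers $T$, so $T$ has a strictly larger load, which is impossible. Hence each $\xi_k$ is nondecreasing.

For nonempty $\mathcal F$, Lemma S6 gives
$$\sum_kf_k(\mathcal F)\le\sum_k\xi_k(\mathcal F)\le\eta|\mathcal F|<|\mathcal F|.$$
This is condition (c) of Theorem 2. ∎

*Proof of Theorem 3(iii).* First consider a child set $\{1,2,a,b\}$. We abbreviate sets by strings and claim that the five rows $12$, $ab$, $1ab$, $2ab$, $12ab$ have rank at most four.

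Put $z_0=\beta\omega_1^{v_1}\omega_2^{v_2}$. The five characters are unchanged when $v_a$ and $v_b$ are both flipped. So the corresponding $h_T$ are monomials in the products
$$(1+z_0)(1+z_0\omega_a\omega_b)=z_0(P+B_+),\qquad(1+z_0\omega_a)(1+z_0\omega_b)=z_0(P+B_-),$$
where
$$P=z_0^{-1}+z_0\omega_a\omega_b,\qquad B_+=1+\omega_a\omega_b,\qquad B_-=\omega_a+\omega_b.$$
The factors $z_0$ cancel in $h_T$. What remains depends on the four values of $P$ and the two values $B_\pm$. It is unchanged by the two-parameter group $(P,B)\mapsto(\kappa P+\delta,\kappa B-\delta)$. This leaves at most four degrees of freedom, which proves the claim.

Now take fifteen observed variables: $1$, $2$, $3$ and a set $V$ of twelve others. The complete graph on $V$ is a union of eleven disjoint perfect matchings. Let $G_1$ consist of five of them together with one edge of the eleventh, and let $G_2$ consist of five others. Use the child sets $\{1,2,a,b\}$ for $ab\in G_1$ and $\{1,3,a,b\}$ for $ab\in G_2$. Then $K=61$ and $d(Q)=305$.

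Let $A$ be nonempty, and let $V_i$ be the set of endpoints of its edges in $G_i$. Let $p\in\{1,2\}$ be the number of nonempty $V_i$. Then
$$|\mathcal T(A)|=4|A|+2|V_1|+2|V_2|+|V_1\cup V_2|+p,\qquad|A|\le\tfrac52\bigl(|V_1|+|V_2|\bigr)+1.$$
If $p=2$, use $|V_1\cup V_2|\ge(|V_1|+|V_2|)/2$. If $p=1$, use $|V_1\cup V_2|=|V_1|+|V_2|\ge2$. In both cases $|\mathcal T(A)|>5|A|=d(A)$.

Finally, let $\mathcal F=\{1a,2a,3a,12a,13a:a\in V\}$, so that $|\mathcal F|=60$. Deleting $\mathcal F$ leaves each block with exactly five rows of the kind treated in the claim. Hence $f_k(\mathcal F)\ge1$ for all $k$, and (S1) gives
$$\rho(Q)\le305+60-61<d(Q).\qquad∎$$
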